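\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\spt}{\operatorname{spt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
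\numberwithin{equation}{section}

\begin{document}

\title[Prescribed mean curvature without replacements]{Existence of hypersurfaces with prescribed mean curvature -- Min-max without replacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zhou and Zhu that min-max produces a smooth, closed, almost embedded hypersurface of prescribed mean curvature $h$ in a closed manifold of dimension between three and seven. The proof treats every smooth $h$ directly, and it yields their multiplicity statement for the functions they consider.

More precisely, we show that the min-max value is either attained by an almost minimizing boundary, or approached by boundaries which are already smooth and stable outside a shrinking ball. No tightening, almost minimizing varifolds or gluing of replacements is needed.
\end{abstract}

\maketitle
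\setcounter{section}{-1}

\section{Introduction}

Let $h$ be a smooth function on a Riemannian manifold $M^{n+1}$. A two-sided hypersurface has prescribed mean curvature (PMC) $h$ if $H=h$ along it, for a choice of unit normal. For boundaries, this is the Euler--Lagrange equation of the functional
\[
\A^h(\Om)=\Area(\partial\Om)-\int_\Om h .
\]
Zhou and Zhu \cite{ZZ20} used min-max methods to find closed solutions for an open dense set of functions $h$. In this article we give a much shorter proof of their theorem, in the following form.

\begin{theorem}\label{T:A}
Let $M^{n+1}$ be a closed Riemannian manifold with $3\le n+1\le 7$. For every $h\in C^\infty(M)$, $M$ contains a nonempty, smooth, closed, almost embedded hypersurface of prescribed mean curvature $h$. For $h$ in an open dense set $\mathcal S\subset C^\infty(M)$, this hypersurface has multiplicity one.
\end{theorem}

Almost embedded means that the local sheets are ordered graphs, so they may touch but never cross. Call a subset of $M$ \emph{thin} if countably many embedded $(n-1)$-dimensional submanifolds cover it. The multiplicity statement of \cite{ZZ20} concerns functions satisfying one of two conditions:
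\begin{itemize}
\item[$(\dagger)$] Whenever the restriction of $h$ to an embedded hypersurface has a zero of infinite order at $p$, the set $\{h=0\}$ meets some ball about $p$ in a connected embedded hypersurface $\Si_0$, tangent at $p$ to the given one. Moreover, the mean curvature of $\Si_0$ is either identically zero or has only zeros of finite order.
\item[$(\ddagger)$] The set $\{h=0\}$ is thin.
\end{itemize}
We recover that statement in Theorem \ref{T:B}. Neither condition plays any part in our proof of existence.

\medskip
The case $h=0$ is due to Almgren, Pitts \cite{P81} and Schoen--Simon \cite{SS81}, and De Lellis--Tasnady \cite{DT13} gave a shorter proof along the same lines. Zhou and Zhu extended the Almgren--Pitts scheme to constant $h$ in \cite{ZZ19}, and to $(\dagger)$ and $(\ddagger)$ in \cite{ZZ20}. Bellettini--Wickramasekera \cite{BW20} treated Lipschitz $h\ge0$ in all dimensions through the Allen--Cahn equation and their regularity theory for stable varifolds. Existence for arbitrary smooth $h$ was obtained recently by Chambers, Dey, Liokumovich, Zhou and Zhu \cite[\S2]{CDLZZ}, who approximate $h$ by generic functions and apply the theory of \cite{ZZ20} to each approximation. So the contribution of this article is the proof, rather than the existence statement.

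Closest in spirit is the work of Chodosh--Liokumovich--Spolaor \cite{CLS22}, who use $L^1$-continuous sweepouts and cut-and-paste arguments to obtain local minimizing properties of one-parameter min-max hypersurfaces; see also \cite{BMS23,DDL24,CGSST}. In those works the regularity of the min-max limit still comes from replacements or from the Allen--Cahn theory.

\subsection{Min-max procedure}

Assume that $M$ is connected and $\int_Mh\ge0$. A \emph{sweepout} is an $L^1$-continuous path $\gamma$ of sets of finite perimeter from $\emptyset$ to $M$. The \emph{$h$-width} is
\[
\bL^h=\inf_\gamma\ \sup_{t\in[0,1]}\A^h(\gamma(t)).
\]
A sequence $\{\Om_i\}$ is a \emph{min-max sequence} if $\A^h(\Om_i)\to\bL^h$ and each $\Om_i$ lies on a sweepout $\gamma_i$ with $\sup_t\A^h(\gamma_i(t))\to\bL^h$.

\begin{theorem}\label{T:B}
Let $M^{n+1}$ be closed and connected, $2\le n\le6$, and let $h\in C^\infty(M)$ satisfy $\int_Mh\ge0$. Then $0<\bL^h<\infty$, and there is a min-max sequence whose boundaries converge as varifolds to a nonempty, smooth, closed, almost embedded hypersurface $\Si$ of prescribed mean curvature $h$. Moreover:
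\begin{itemize}
\item[(i)] Either $\Si$ is the embedded boundary of a set $\Om$ with $\A^h(\Om)=\bL^h$, or $\Si$ is stable.
\item[(ii)] If $h$ satisfies $(\dagger)$ or $(\ddagger)$, then each component of the image of $\Si$ is either an embedded minimal hypersurface in $\{h=0\}$ with integer multiplicity, or is non-minimal, with density $2$ on a thin touching set and density $1$ elsewhere. Under $(\ddagger)$ there are no minimal components. When there are none, $\Si$ bounds a set $\Om$ with $\A^h(\Om)=\bL^h$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 0.3]{ZZ20}. The formulation with discrete sweepouts, \cite[Theorem 4.8]{ZZ20}, is deduced in Appendix \ref{A:discrete}.

The Almgren--Pitts scheme first produces a varifold, by tightening and a combinatorial deformation argument. It then proves that this varifold is smooth by constructing replacements on annuli, classifying their blowups, and gluing them together. We instead choose the min-max sequence to be smooth from the outset, except possibly in one small ball.

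Split $\{\A^h<\bL^h\}$ into two \emph{valleys}: the sets which can be reached from $\emptyset$ below the level $\bL^h$, and all the others. We ask whether one can jump from one valley to the other by changing a set only inside an arbitrarily small ball.
\begin{itemize}
\item If not, a cut-and-paste inequality shows that any common boundary point of the two valleys is an almost minimizer of perimeter. It is also stationary, and hence smooth. If there is no such point, there is a local minimizer at the level $\bL^h$.
\item If so, we take the deepest jump in a given ball. Its two sets agree outside the ball, so they can be varied together there, and hence they are smooth and stable there. We then shrink the ball to a point.
\end{itemize}

Several ingredients have earlier sources. Lemma \ref{L:cut} is a quantitative form of the interpolation of Pitts \cite[Lemma 3.8]{P81}, of which versions for boundaries appear in \cite{Zh17,CL20,CLS22}. Obtaining stability from a constrained minimization is also Pitts' idea. The study of a mountain pass through the components of a strict sublevel set is classical \cite{Ho85,PS87}. Section \ref{S:stable} consists of known arguments, most of which have counterparts in \cite{ZZ20}; we include proofs, so that no result of \cite{ZZ19,ZZ20} is used. To our knowledge, the alternative above and its use to bypass the Almgren--Pitts regularity theory are new. The method is specific to one-parameter min-max.

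\subsection{Outline of the paper}

Sections \ref{S:notation} and \ref{S:prelim} fix notation and state the classical theorems that we quote. Section \ref{S:stable} treats limits of stable PMC hypersurfaces and their touching sets. The min-max argument occupies Sections \ref{S:minmax} and \ref{S:reg}, which can be read first: they use Section \ref{S:stable} only in the final assembly.

\section{Notation}\label{S:notation}

Throughout, $(M^{n+1},g)$ is closed and connected, $2\le n\le6$, and $h\in C^\infty(M)$. We write $c=\sup|h|$, $\A=\A^h$ and $\bL=\bL^h$. The letter $C$ denotes constants depending only on $(M,g,h)$, unless we say otherwise. Fix $r_0\in(0,1)$ below the injectivity radius. The open geodesic balls satisfy $\mH^n(\partial B_r(p))\le Cr^n$ for $r\le r_0$, and $\rho=\dist(\cdot,p)$ satisfies
\begin{equation}\label{E:hess}
\nabla^2(\rho^2/2)\ge(1-C\rho)g\quad\text{on }B_{r_0}(p).
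\end{equation}

Let $\C(M)$ be the space of sets of finite perimeter, modulo null sets, with the metric $d(E,F)=\vol(E\triangle F)$. Paths and limits in $\C(M)$ refer to this metric. We write $P(E;U)=\mH^n(\partial^*E\cap U)$ and $P(E)=P(E;M)$, and $|\partial E|$ for the varifold of the reduced boundary $\partial^*E$. We use the following standard facts; see \cite{Ma12,Si83}.
\begin{enumerate}
\item[(a)] $\A$ is lower semicontinuous, and its sublevel sets $\{\A\le t\}$ are compact.
\item[(b)] If $E_i\to E$ and $P(E_i)\to P(E)$, then $|\partial E_i|\to|\partial E|$ (Reshetnyak's theorem).
\item[(c)] If $\Phi_t$ is the flow of a smooth vector field $X$, then $\Phi_t(E)$ is continuous in $(t,E)$. The function $t\mapsto\A(\Phi_t(E))$ is smooth, and for $|t|\le1$ its second derivative is bounded in terms of $X$ and $P(E)$. Its derivative at $0$ is
\begin{equation}\label{E:first}
\de\A_E(X)=\int_{\partial^*E}\Div_{\partial E}X-\int_E\Div(hX)=\int_{\partial^*E}\big(\Div_{\partial E}X-h\langle X,\nu\rangle\big),
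\end{equation}
where $\nu$ is the outer unit normal.
\end{enumerate}

\section{Preliminaries}\label{S:prelim}

Besides elliptic estimates and the strong maximum principle, the proof of existence relies on three classical theorems. All three are also used in \cite{ZZ20}.

\begin{theorem}[Almost minimizers; {\cite{Alm76}, \cite[Theorems 21.8, 28.1]{Ma12}, \cite[\S3]{Mo03}}]\label{T:almostmin}
Let $E\in\C(M)$, let $U\subset M$ be open, and let $\Lambda\ge0$. Suppose each point of $U$ has a neighborhood $U'$ such that $P(E)\le P(F)+\Lambda\, d(E,F)$ whenever $E\triangle F\subset U'$. Then, after changing $E$ by a null set, $\partial E\cap U$ is an embedded $C^{1,\alpha}$ hypersurface.
\end{theorem}

If in addition $\de\A_E(X)=0$ for all $X$ supported in $U$, then elliptic regularity shows that $\partial E\cap U$ is smooth with mean curvature $h$.

\begin{theorem}[Stable minimal hypersurfaces]\label{T:bernstein}
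Let $\Gamma\subset\R^{n+1}$ be a smooth, embedded, two-sided, stable minimal hypersurface, with $2\le n\le6$.
\begin{itemize}
\item[(a)] \cite{SSY75,SS81} If $\Gamma$ is properly embedded and $\sup_RR^{-n}\mH^n(\Gamma\cap B_R)<\infty$, then $\Gamma$ is flat.
\item[(b)] \cite{Sim68} If $\Gamma$ is the cone over a closed hypersurface of $S^n$, with the vertex removed, then its closure is a hyperplane.
\end{itemize}
\end{theorem}

\begin{theorem}[Allard; {\cite{Al72}, \cite[\S\S17, 24, 42]{Si83}}]\label{T:allard}
Let $V$ be an integral $n$-varifold with generalized mean curvature bounded by $c$ in $B_s(p)$, where $s\le r_0$. Then $e^{C\sigma}\sigma^{-n}\|V\|(B_\sigma(p))$ is nondecreasing for $\sigma\le s$. If $p\in\spt\|V\|$, the density of $V$ at $p$ is at least $1$, and the tangent varifolds at $p$ are stationary cones of that density. If the density equals $1$, then $\spt\|V\|$ is an embedded $C^{1,\alpha}$ hypersurface near $p$.
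\end{theorem}

For the statements about $(\dagger)$ we also use Aronszajn's theorem \cite{Ar57}. It says that a smooth function satisfying $|a^{ij}D_{ij}w|\le C(|w|+|Dw|)$ on a connected open set, with $(a^{ij})$ smooth and positive definite, vanishes identically if it has a zero of infinite order.

\section{Stable PMC hypersurfaces}\label{S:stable}

\subsection{Curvature estimates}

\begin{definition}
An \emph{$h$-hypersurface} in an open set $U$ is a proper smooth immersion $\iota:\Si^n\to U$ of a manifold without boundary, together with a unit normal $\nu$ such that $H=\Div_\Si\nu=h\circ\iota$. Its varifold, counted with multiplicity, is denoted by $|\Si|$.

It is \emph{almost embedded} if each $q\in\iota(\Si)$ lies in a coordinate cylinder whose preimage is a disjoint union of finitely many \emph{sheets}, mapped diffeomorphically onto graphs $u_1\le\dots\le u_m$ through $q$. The points $q$ with $m\ge2$ form the \emph{touching set}. It is \emph{alternating} if, in addition, the sheets can be ordered in this way with consecutive normals pointing to opposite sides. It is \emph{stable} if
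\begin{equation}\label{E:stable}
\int_\Si\big(|A|^2+\Ric(\nu,\nu)+\partial_\nu h\big)\varphi^2\le\int_\Si|\nabla\varphi|^2\quad\text{for all }\varphi\in C^\infty_c(\Si).
\end{equation}
\end{definition}

We call $\partial E$ an \emph{$h$-boundary} in $U$ if $\partial E\cap U$ is a smooth embedded $h$-hypersurface for the outer normal. In that case \eqref{E:stable} says that the second variation of $\A$ is nonnegative.

\begin{lemma}\label{L:limit}
Let $U_i$ be open sets exhausting a manifold $U$, and let metrics $g_i\to g$ and functions $h_i\to h$ converge smoothly on compact sets. Let $\partial E_i$ be stable $h_i$-boundaries in $(U_i,g_i)$ whose area and curvature are locally uniformly bounded. Then a subsequence converges, smoothly sheet by sheet, to a stable alternating $h$-hypersurface $\Si$ in $U$, possibly empty.

If $h=0$ and $U$ is simply connected, then $\iota(\Si)$ is an embedded, two-sided, stable minimal hypersurface.
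\end{lemma}

\begin{proof}
By the curvature bound, $\partial E_i$ is a graph of definite size over each of its tangent planes. Disjoint graphs which come close to each other are nearly parallel. So near a limit point, and along a subsequence, $\partial E_i$ consists of graphs $u^i_1<\dots<u^i_m$ with bounded $C^2$ norm, in a cylinder of definite size. The area bound lets us keep $m$ fixed. The normals alternate because the graphs bound $E_i$. By elliptic estimates and a diagonal argument, the graphs converge smoothly in a locally finite family of such cylinders.

Where two cylinders overlap, their sheets are matched according to their order, so the matching does not depend on $i$. The limit sheets therefore glue to an alternating $h$-hypersurface $\Si$. Compactly supported test functions on $\Si$ can be transplanted to $\partial E_i$, so $\Si$ is stable.

If $h=0$, sheets which touch coincide, by the strong maximum principle. Thus $\iota$ is a finite covering of a properly embedded minimal hypersurface. This hypersurface is two-sided when $U$ is simply connected, and it is stable because test functions pull back to $\Si$.
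\end{proof}

\begin{lemma}\label{L:curv}
Let $\partial E$ be a stable $h$-boundary in $B_{2s}(x)$, where $x\in\partial E$ and $2s\le r_0$. If $P(E;B_{2s}(x))\le Ks^n$, then $|A|(x)\le C/s$, with $C$ depending also on $K$.
\end{lemma}

\begin{proof}
Suppose there are counterexamples with $s_i|A_i|(x_i)\to\infty$. Let $y_i$ maximize $(s_i-\dist(\cdot,x_i))|A_i|$ on $\partial E_i\cap\overline B_{s_i}(x_i)$, and dilate by $|A_i|(y_i)$ in normal coordinates at $y_i$. The dilated boundaries satisfy $|A|(0)=1$, and $|A|\le2$ on balls exhausting $\R^{n+1}$. Their area ratios are bounded, by monotonicity in $B_{s_i}(y_i)$, and their prescribed mean curvatures tend to zero. Lemma \ref{L:limit} gives a non-flat limit, contradicting Theorem \ref{T:bernstein}(a).
\end{proof}

\subsection{Compactness}

The removal of the singular point below is the usual argument, as in \cite[Chapter 7]{P81}.

\begin{proposition}\label{P:compact}
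Let $r_i\to0$, and let $\partial E_i$ be stable $h$-boundaries in $M\setminus\overline B_{r_i}(p_i)$ such that
\[
P(E_i;B_s(p_i))\le Ks^n\quad\text{for all }s>r_i .
\]
Then a subsequence of $|\partial E_i|$ converges to $|\Si|$, where $\Si$ is a closed, stable, alternating $h$-hypersurface in $M$, possibly empty. The convergence is smooth away from one point.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $K$. We may assume that $p_i\to p$ and $|\partial E_i|\to V$, so that $\|V\|(B_s(p))\le Ks^n$ for all $s$. Lemma \ref{L:curv}, applied on balls of radius a small multiple of $\dist(x,p)$, gives $\ep_i\to0$ such that
\begin{equation}\label{E:curv}
|A_{\partial E_i}|(x)\le C/\dist(x,p)\quad\text{whenever }\dist(x,p)\ge\ep_i .
\end{equation}
By Lemma \ref{L:limit}, $V=|\Si'|$ for a stable alternating $h$-hypersurface $\Si'$ in $M\setminus\{p\}$. It remains to extend $\Si'$ across $p$, and we may assume $p\in\spt\|V\|$.

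A standard cutoff $\eta$ vanishing on $B_s(p)$ and equal to $1$ outside $B_{2s}(p)$ satisfies $\int_{\Si'}|\nabla\eta|\le Cs^{n-1}\to0$. Hence the identity $\int\Div_{\Si'}X=\int h\langle X,\nu\rangle$ holds also for fields $X$ whose support contains $p$. The same is true for each component of $\Si'$ in a punctured ball. So Theorem \ref{T:allard} applies at $p$, both to $V$ and to these components. Let $m$ be the density of $V$ at $p$.

\smallskip
\emph{Claim: Given $\ep>0$, for every small $s$ and all $i\ge i(s)$, the part of $\partial E_i$ in $B_{2s}(p)\setminus B_{s/2}(p)$ consists of $m$ graphs over a hyperplane in normal coordinates, each with $|u|/s+|Du|\le\ep$.}
\smallskip

Suppose this fails along $s_k\to0$ and $i(k)$, where $i(k)$ may be taken as large as we like. We can then arrange that $\ep_{i(k)}/s_k\to0$ and that the dilations of $|\partial E_{i(k)}|$ by $1/s_k$ converge to a tangent cone of $V$ at $p$. By \eqref{E:curv} and Lemma \ref{L:limit}, the convergence is smooth in $\R^{n+1}\setminus\{0\}$, and the cone is embedded and stable there. By Theorem \ref{T:bernstein}(b), it is a hyperplane of multiplicity $m$. The approximating sheets are ordered by height, so each is a single-valued graph over an annulus, also when $n=2$. This contradiction proves the claim.

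Now let $i\to\infty$. In each small annulus, $\Si'$ consists of $m$ ordered graphs with alternating normals, and on overlapping annuli these are matched in order. Thus $\Si'$ has $m$ components in a small punctured ball, each containing one graph in each annulus. Since $\ep$ is arbitrary, each component has density $1$ at $p$. By Theorem \ref{T:allard} it extends across $p$ as a $C^{1,\alpha}$ graph. This graph solves the PMC equation weakly, and so it is smooth.

The $m$ graphs share a tangent plane at $p$, because the tangent cones of $V$ are hyperplanes, and they remain ordered and alternating. Adding one point to each component gives $\Si$. Finally, \eqref{E:stable} extends to $\Si$ because points have zero capacity when $n\ge2$.
\end{proof}

\subsection{The touching set}

This subsection is needed only for the statements about multiplicity. We will use an elementary fact (compare \cite{Ba99}): \emph{the zeros of finite order of a smooth function $v$ on a hypersurface form a thin set}. Indeed, in local coordinates each such zero lies in one of the submanifolds $\{D^\alpha v=0,\ \nabla D^\alpha v\ne0\}$.

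\begin{proposition}\label{P:touch}
Let $h$ satisfy $(\dagger)$ or $(\ddagger)$, and let $\Si$ be a closed alternating $h$-hypersurface. Let $Z$ be the union of its minimal components, and let $\Si^*=\Si\setminus Z$. Then $\iota(Z)$ is an embedded minimal hypersurface in $\{h=0\}$, disjoint from $\iota(\Si^*)$. At most two sheets of $\Si^*$ pass through any point, and the touching set of $\Si^*$ is thin. Under $(\ddagger)$, $Z$ is empty.
\end{proposition}

\begin{proof}
Let $f=h\circ\iota$, and let $Z'$ be the interior of $\{f=0\}$. We first show that $Z'$ is closed, so that $Z'=Z$, and that $\{f=0\}\setminus Z'$ has thin image. Under $(\ddagger)$ this is clear, and $Z'=\emptyset$.

Assume $(\dagger)$. The zeros of $f$ of finite order have thin image and do not lie in $\overline{Z'}$. Near a zero of infinite order, write the sheet as the normal graph of a function $w$ over a small connected piece of $\Si_0$. There $\{f=0\}=\{w=0\}$. Since $|f|\le C|w|$, the PMC equation gives
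\[
|H_{\Si_0}-a^{ij}D_{ij}w|\le C(|w|+|Dw|),
\]
with $(a^{ij})$ smooth and positive definite. If $w$ has a zero of infinite order, then so does $H_{\Si_0}$. In that case $H_{\Si_0}\equiv0$ by $(\dagger)$, and $w\equiv0$ by Aronszajn's theorem, so this neighborhood lies in $Z'$. Otherwise the neighborhood misses $Z'$, and the zeros of $f$ in it have thin image. This proves both assertions.

By the strong maximum principle, two ordered sheets through a point coincide near it if they solve the same equation. This is the case if their normals agree at that point. It is also the case if one of them lies in $Z$, since such a sheet has mean curvature $h$ for both normals. Hence $\iota(Z)$ is embedded and disjoint from $\iota(\Si^*)$.

If three sheets pass through a point, then $u_1=u_3$ near it, and so $u_1=u_2$. These two sheets have opposite normals, so $h=-h$ on them, and they lie in $Z$. Finally, suppose two sheets of $\Si^*$ touch at a point where $h\ne0$. Their mean curvatures for the upward normal are $h$ and $-h$, so $D^2(u_2-u_1)\neq0$ there. Such points form a thin set, and we have seen that the points of $\iota(\Si^*)$ with $h=0$ do too.
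\end{proof}

\begin{lemma}\label{L:generic}
Let $\mathcal S$ be the set of $h\in C^\infty(M)$ such that $0$ is a regular value both of $h$ and of the mean curvature of $\{h=0\}$. Then $\mathcal S$ is open and dense. Every $h\in\mathcal S$ satisfies $(\dagger)$, and its zero set contains no minimal hypersurface.
\end{lemma}

\begin{proof}
Put $H_h=\Div(\nabla h/|\nabla h|)$. Where $dh\ne0$, this is a nonconstant affine function of $\nabla^2h$. So in the bundle of $2$-jets, the sets $\{h=0,\ dh=0\}$ and $\{h=0,\ dh\ne0,\ H_h=0\}$ are submanifolds of codimension $n+2$ and $2$. A function lies in $\mathcal S$ exactly when its $2$-jet is transverse to both. This condition is dense by Thom's jet transversality theorem \cite[II.4.9]{GG73}, and it is $C^3$-open since $M$ is compact. The remaining assertions are immediate from the definition.
\end{proof}

\section{The $h$-min-max construction}\label{S:minmax}

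From now on we assume $\int_Mh\ge0$, so that $\A(M)\le0=\A(\emptyset)$.

\subsection{Interpolation}

The next lemma says that $\A$ is convex along a suitable chain of local moves, up to an error which is linear in the distance.

\begin{lemma}\label{L:cut}
For each $r\in(0,r_0)$ there is an integer $N$ with the following property. Any $E,F\in\C(M)$ are joined by a chain $E=E_0,E_1,\dots,E_N=F$ such that each $E_{k-1}\triangle E_k$ lies in a ball of radius $r$, and
\begin{equation}\label{E:cut}
\A(E_k)\le\Big(1-\frac kN\Big)\A(E)+\frac kN\,\A(F)+\frac{2N}{r}\,d(E,F).
\end{equation}
\end{lemma}

\begin{proof}
Cover $M$ by balls $B_{r/2}(x_j)$, $j=1,\dots,N$. Let $G$ be the complement of the set of points where $E$ and $F$ both have density $0$ or both have density $1$. Then $\vol(G)=d(E,F)$. By the coarea formula, there are balls $B^j=B_{s_j}(x_j)$ with $r/2<s_j<r$ and
\[
\mH^n(G\cap\partial B^j)\le\tfrac2r\,d(E,F).
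\]
Put $S=\bigcup_j\partial B^j$. The open sets $Q_j=B^j\setminus\bigcup_{l<j}\overline{B^l}$ are disjoint and cover $M\setminus S$. Set
\[
a_j=P(E;Q_j)-\int_{E\cap Q_j}h,\qquad b_j=P(F;Q_j)-\int_{F\cap Q_j}h .
\]
Then $\sum a_j\le\A(E)$ and $\sum b_j\le\A(F)$. Relabel the $Q_j$ so that $b_j-a_j$ is nondecreasing, and let $E_k$ agree with $F$ on $Q_1,\dots,Q_k$ and with $E$ on the remaining $Q_j$.

Since $E\cap F\subset E_k\subset E\cup F$, the set $E_k$ has density $0$ or $1$ at every point outside $G$. So $\partial^*E_k\subset G$, and
\[
\A(E_k)\le\sum_{j=1}^N a_j+\sum_{j=1}^k(b_j-a_j)+\mH^n(G\cap S).
\]
By the ordering, the second sum is at most $\frac kN\sum_{j=1}^N(b_j-a_j)$. This gives \eqref{E:cut}.
\end{proof}

\begin{lemma}\label{L:path}
Let $E,F\in\C(M)$ and $t=\max\{\A(E),\A(F)\}$.
\begin{itemize}
\item[(a)] If $E\triangle F\subset\overline B_r(p)$ with $r<r_0$, then a path in $\{\A\le t+Cr^n\}$ joins $E$ to $F$.
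\item[(b)] For each $\ep>0$ there is $\de>0$, independent of $E$ and $F$, such that if $d(E,F)<\de$, then a path in $\{\A\le t+\ep\}$ joins $E$ to $F$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), follow $E\cup B_s(p)$ as $s$ increases from $0$ to $r$, and then follow $F\cup B_s(p)$ as $s$ returns to $0$. The bound holds because $P(E\cup B_s)\le P(E)+P(B_s)$. For (b), choose $r$ with $Cr^n\le\ep/2$, put $\de=\ep r/(4N)$, and apply (a) to each step of the chain in Lemma \ref{L:cut}.
\end{proof}

\subsection{The width and the two valleys}

Applying Lemmas \ref{L:cut} and \ref{L:path}(a) to $\emptyset$ and $M$ shows that $\bL<\infty$. Every sweepout contains a set of any given small volume $v$. By the isoperimetric inequality, such a set has $\A\ge C^{-1}v^{n/(n+1)}-cv$, which is positive for small $v$. Hence $\bL>0$.

\begin{definition}
Let $\U_0$ consist of the sets joined to $\emptyset$ by a path on which $\sup\A<\bL$, and let $\U_1=\{\A<\bL\}\setminus\U_0$. We call $\U_0$ and $\U_1$ the \emph{valleys}. Let $\K$ be the connected component of $\emptyset$ in the compact metric space $\{\A\le\bL\}$.
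\end{definition}

By definition, a path on which $\sup\A<\bL$ stays in one valley. Also $\emptyset\in\U_0\subset\K$ and $M\in\U_1$.

\begin{lemma}\label{L:valley}
\leavevmode
\begin{itemize}
\item[(a)] For each $t<\bL$, the sets $\U_0\cap\{\A\le t\}$ and $\U_1\cap\{\A\le t\}$ are compact and lie at positive distance from each other.
\item[(b)] $M\in\K$.
\item[(c)] Every sequence $\Om_i\in\K$ with $\A(\Om_i)\to\bL$ is a min-max sequence.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The distance is positive by Lemma \ref{L:path}(b) with $\ep<\bL-t$. The two sets partition the compact set $\{\A\le t\}$, so each is compact.

(b) In a compact metric space, each component is the intersection of the open and closed sets containing it. So if $M\notin\K$, then $\{\A\le\bL\}$ splits into two disjoint compact sets, one containing $\emptyset$ and the other $M$. Choose disjoint open neighborhoods of them in $\C(M)$. By compactness, these neighborhoods cover $\{\A\le\bL+\ep\}$ for some $\ep>0$. Then no sweepout lies in $\{\A\le\bL+\ep\}$, contrary to the definition of $\bL$.

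(c) Since $\K$ is connected, it contains finite chains from $\emptyset$ through $\Om_i$ to $M$ with arbitrarily short steps. Lemma \ref{L:path}(b) fills in such a chain to a sweepout in $\{\A\le\bL+1/i\}$.
\end{proof}

\section{Regularity of the min-max hypersurface}\label{S:reg}

\begin{definition}
An \emph{$r$-jump at $p$} is a pair $(E,F)\in\U_0\times\U_1$ with $E\triangle F\subset\overline B_r(p)$.
\end{definition}

\subsection{The case of no small jumps}

\begin{proposition}\label{P:nojump}
Suppose that for some $r\in(0,r_0)$ there is no $r$-jump at any point. Then there is $\Om\in\K$ such that $\A(\Om)=\bL$ and $\partial\Om$ is an $h$-boundary in $M$.
\end{proposition}

\begin{proof}
Suppose first that some $\Om\in\K$ lies outside $\overline{\U_0}\cup\overline{\U_1}$. Then $\A\ge\bL$ in a neighborhood of $\Om$, and $\A(\Om)=\bL$. So $\Om$ is a local minimizer of $\A$. It is therefore stationary, and Theorem \ref{T:almostmin} applies with $\Lambda=c$.

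Otherwise the closed sets $\overline{\U_0}$ and $\overline{\U_1}$ cover the connected set $\K$, and both meet it. So there is
\[
\Om\in\K\cap\overline{\U_0}\cap\overline{\U_1}.
\]
By Theorem \ref{T:almostmin}, it suffices to show that $\A(\Om)=\bL$ and that $\Om$ is almost minimizing and stationary.

\smallskip
\emph{Step 1: $\Om$ is almost minimizing.} Let $E$ and $F$ lie in different valleys, and join them by the chain of Lemma \ref{L:cut}. No step of the chain is a jump, so $\A(E_k)\ge\bL$ for some $0<k<N$. By \eqref{E:cut},
\[
\Big(1-\frac kN\Big)\big(\bL-\A(E)\big)+\frac kN\big(\bL-\A(F)\big)\le\frac{2N}r\,d(E,F).
\]
Both terms on the left are positive, and $1-k/N\ge1/N$. Hence $\bL-\A(E)\le\Lambda\,d(E,F)$ with $\Lambda=2N^2/r$. Letting $F\to\Om$ within the valley that does not contain $E$, we obtain
\begin{equation}\label{E:Lambda}
\bL\le\A(E)+\Lambda\,d(E,\Om)
\end{equation}
whenever $\A(E)<\bL$. The inequality is trivial when $\A(E)\ge\bL$, so it holds for all $E\in\C(M)$. Taking $E=\Om$ gives $\A(\Om)=\bL$. Then \eqref{E:Lambda} implies $P(\Om)\le P(E)+(\Lambda+c)\,d(E,\Om)$ for all $E$.

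\smallskip
\emph{Step 2: $\Om$ is stationary.} Suppose that $\de\A_\Om(X)=-2\kappa<0$ for some field $X$, with flow $\Phi_t$. Fix $a\in\{0,1\}$ and take $E_i\in\U_a$ with $E_i\to\Om$. Since $\A(E_i)<\A(\Om)$, lower semicontinuity forces $P(E_i)\to P(\Om)$. So $|\partial E_i|\to|\partial\Om|$, and $\de\A_{E_i}(X)\to-2\kappa$ by \eqref{E:first}. The second derivatives of $\A$ along the flow are uniformly bounded. Hence there is $\tau>0$, which we may take to be the same for both values of $a$, such that for large $i$
\[
\A(\Phi_t(E_i))\le\A(E_i)-\kappa t\quad\text{for }0\le t\le\tau .
\]
It follows that $\Phi_\tau(E_i)$ lies in the compact set $\U_a\cap\{\A\le\bL-\kappa\tau\}$, and so does its limit $\Phi_\tau(\Om)$. Thus $\Phi_\tau(\Om)$ lies in both valleys, which is impossible.
\end{proof}

\subsection{The case of small jumps}

\begin{proposition}\label{P:jump}
Suppose there is an $r$-jump at $p$, with $r<r_0$. Then there is $E\in\U_0$ such that
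\begin{itemize}
\item[(i)] $\partial E$ is a stable $h$-boundary in $M\setminus\overline B_r(p)$;
\item[(ii)] $P(E;B_s(p))\le Cs^n$ for all $s>r$;
\item[(iii)] $\bL-Cr^n\le\A(E)<\bL$.
\end{itemize}
\end{proposition}

\begin{proof}
Among all $r$-jumps at $p$, we maximize the product
\[
D(E,F)=\big(\bL-\A(E)\big)\big(\bL-\A(F)\big).
\]
Both factors are positive and bounded above, so along a maximizing sequence they are bounded away from zero. By Lemma \ref{L:valley}(a), a subsequence converges to an $r$-jump $(E,F)$ at $p$. By lower semicontinuity, this jump is a maximizer.

\smallskip
\emph{Proof of (i).} Let $U=M\setminus\overline B_r(p)$. Suppose that $E'$ differs from $E$ only in a compact subset of $U$, and that $\A(E')<\A(E)$. Since $E=F$ in $U$, we can make the same change to $F$. This gives a set $F'$ with
\[
d(F',F)=d(E',E),\qquad \A(F')-\A(F)=\A(E')-\A(E)<0 .
\]
If $d(E',E)$ is small enough, Lemma \ref{L:valley}(a) shows that $(E',F')$ is again an $r$-jump at $p$. But it has larger $D$, which is impossible. So $E$ minimizes $\A$ among all nearby sets that differ from it in a compact subset of $U$. By Theorem \ref{T:almostmin} and the first and second variation formulas, $\partial E$ is a stable $h$-boundary in $U$.

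\smallskip
\emph{Proof of (ii).} Let $\rho=\dist(\cdot,p)$. Fix a smooth nonincreasing function $\zeta$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. For $0<s\le r_0$ put $X=\zeta(\rho/s)\,\rho\nabla\rho$. The flow $\Phi_t$ of $-X$ maps $\overline B_r(p)$ into itself for $t\ge0$. So $(\Phi_t(E),\Phi_t(F))$ is an $r$-jump at $p$ for small $t\ge0$. Differentiating $D$ at $t=0$ gives
\begin{equation}\label{E:oneside}
\alpha\,\de\A_E(X)+\beta\,\de\A_F(X)\le0,
\end{equation}
where $\alpha+\beta=1$ and $\alpha:\beta=(\bL-\A(F)):(\bL-\A(E))$.

This one-sided inequality suffices for the monotonicity formula. Put
\[
\mu=\alpha P(E;\cdot)+\beta P(F;\cdot),\qquad I(s)=\int\zeta(\rho/s)\,d\mu .
\]
By \eqref{E:hess}, the divergence of $X$ on any $n$-plane is at least $n(1-C\rho)\zeta(\rho/s)+(\rho/s)\zeta'(\rho/s)$. Also $|hX|\le cs\,\zeta(\rho/s)$. So \eqref{E:first} and \eqref{E:oneside} give $nI-sI'\le CsI$, which says that $e^{Cs}s^{-n}I(s)$ is nondecreasing. Since $\mu(M)\le\bL+c\vol(M)$, we conclude that $\mu(B_s(p))\le Cs^n$ for all $s>0$.

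Of the sets $E$ and $F$, the one with the larger value of $\A$ has weight at least $\frac12$ in $\mu$, so it satisfies the bound in (ii). For $s>r$ we also have
\begin{equation}\label{E:compare}
\Big|P(E;B_s(p))-P(F;B_s(p))-\big(\A(E)-\A(F)\big)\Big|\le c\vol(B_r(p)),
\end{equation}
because $E=F$ outside $\overline B_r(p)$. Hence the other set satisfies the bound as well.

\smallskip
\emph{Proof of (iii).} Taking $s=2r$ in \eqref{E:compare} now gives $|\A(E)-\A(F)|\le Cr^n$. The path of Lemma \ref{L:path}(a) joins different valleys, so $\max\{\A(E),\A(F)\}+Cr^n\ge\bL$. Together these prove (iii).
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T:B}]
We showed in Section \ref{S:minmax} that $0<\bL<\infty$. If Proposition \ref{P:nojump} applies, take $\Om_i=\Om$ and $\Si=\partial\Om$.

Otherwise there are $r_i$-jumps with $r_i\to0$. Proposition \ref{P:jump} gives sets $\Om_i\in\U_0\subset\K$ with $\A(\Om_i)\to\bL$, which satisfy the hypotheses of Proposition \ref{P:compact}. Along a subsequence, $\Om_i\to\Om$ for some $\Om$, and $|\partial\Om_i|\to|\Si|$ for a closed, stable, alternating $h$-hypersurface $\Si$.

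In both cases $\{\Om_i\}$ is a min-max sequence, by Lemma \ref{L:valley}(c). If $\Si$ were empty, then $P(\Om_i)\to0$, and $\Om$ would be $\emptyset$ or $M$. This would give $\bL=-\int_\Om h\le0$, a contradiction. So $\Si$ is nonempty, and (i) holds.

Proposition \ref{P:touch} gives all of (ii) except the last sentence, which needs proof only in the second case. If there are no minimal components, then $\mH^n$-almost every point of $\iota(\Si)$ lies on a single sheet. Near such a point, smooth convergence shows that this sheet is $\partial\Om$, with outer normal $\nu$. Since $P(\Om)\le\lim P(\Om_i)=\Area(\Si)$, it follows that $|\partial\Om|=|\Si|$. Hence $\A(\Om)=\lim\A(\Om_i)=\bL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
We may work in one component of $M$. Replacing $(h,\nu)$ by $(-h,-\nu)$ if necessary, we may assume $\int_Mh\ge0$. Now apply Theorem \ref{T:B} and Lemma \ref{L:generic}.
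\end{proof}

\begin{remark}
If $\Ric(v,v)+\partial_vh>0$ for all unit vectors $v$, then $\varphi=1$ violates \eqref{E:stable}. By Theorem \ref{T:B}(i), $\Si$ is then an embedded boundary. For constant $h$, this gives in our dimensions the embedded hypersurface of Bellettini--Workman \cite{BWo22}.
\end{remark}

\appendix

\section{Discrete sweepouts}\label{A:discrete}

This appendix only translates Theorem \ref{T:B} into the language of \cite[\S4]{ZZ20}, which we first recall. Put
\[
\bm(E,F)=|D(\chi_E-\chi_F)|(M),
\]
the mass of $\partial E-\partial F$. A \emph{discrete sweepout} is a map $\phi:\{0,3^{-k},\dots,1\}\to\C(M)$ with end values in $\{\emptyset,M\}$. Two of them are \emph{$\de$-homotopic} if, after refining both grids by repeating values, they are the first and last rows of a square array of sets in which each row is a discrete sweepout and adjacent entries satisfy $\bm\le\de$.

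A \emph{homotopy sequence} $S=\{\phi_i\}$ has uniformly bounded perimeters, and $\phi_i$ is $\de_i$-homotopic to $\phi_{i+1}$ with $\de_i\to0$. Two such sequences are in the same class $\Pi$ if their $i$-th terms are $o(1)$-homotopic. One sets $\bL^h(S)=\limsup_i\max\A(\phi_i)$ and $\bL^h(\Pi)=\inf_{S\in\Pi}\bL^h(S)$. The \emph{critical set} $C(S)$ consists of the varifold limits of boundaries of values of the $\phi_i$ along which $\A\to\bL^h(S)$.

\begin{proposition}
Let $\Om_i\in\K$ satisfy $\A(\Om_i)\to\bL$. There is a homotopy sequence $S=\{\phi_i\}$ such that $\Om_i$ is a value of $\phi_i$ and the class $\Pi$ of $S$ satisfies $\bL^h(\Pi)=\bL^h(S)=\bL$. In particular, the varifold $|\Si|$ of Theorem \ref{T:B} lies in $C(S)$.
\end{proposition}

\begin{proof}
Let $f\in BV(M)$ satisfy $|f|\le1$ and vanish outside a closed set $T$. If $U$ is open and $\partial U$ lies in finitely many geodesic spheres, then
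\begin{equation}\label{E:product}
|D(f\chi_U)|(M)\le|Df|(U)+2\,\mH^n(\partial U\cap T),
\end{equation}
since $f\chi_U$ jumps by at most $2$ across $\partial U$. Fix radii $r_i<r_0$ decreasing to $0$, and write $r=r_i$.

\smallskip
\emph{Step 1: Construction of $\phi_i$.} The proofs of Lemmas \ref{L:path} and \ref{L:valley}(c) give a sweepout through $\Om_i$ on which $\A\le\bL+Cr^n$. It is made of finitely many arcs $s\mapsto E\cup B_s(x)$, $0\le s\le r$, and their reverses. Subdivide each arc so that $P(E;B_{s'}(x)\setminus\overline B_s(x))\le r^n$ for consecutive parameters $s<s'$. By \eqref{E:product}, consecutive sets then satisfy $\bm\le Cr^n$, and they differ only in a ball of radius $r$. Repeating values as needed, we obtain $\phi_i$, which runs from $\emptyset$ to $M$.

\smallskip
\emph{Step 2: $S$ is a homotopy sequence.} Let $x_1,\dots,x_N$ be a maximal $r$-separated subset of $M$. Let $U$ increase from $\emptyset$ to $M$ through the sets
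\[
B_r(x_1)\cup\dots\cup B_r(x_{j-1})\cup B_s(x_j),\qquad j=1,\dots,N,
\]
where $s$ runs through a finite subdivision of $[0,r]$. Choose the subdivision so that each open annulus between consecutive radii carries at most $r^n$ of the perimeter of any value of $\phi_i$ or $\phi_{i+1}$. The balls have bounded overlap, so $\partial U$ has area at most $Cr^n$ in any closed ball of radius $r$.

On a fine common grid, consider the array whose rows are
\[
x\mapsto(\phi_{i+1}(x)\cap U)\cup(\phi_i(x)\setminus U).
\]
Adjacent entries of a row differ by $f'\chi_U+f\chi_{M\setminus\overline U}$, where $f'$ and $f$ are steps of $\phi_{i+1}$ and $\phi_i$, each supported in a ball of radius $r$. The rows given by consecutive sets $U\subset U'$ differ by $(\chi_{\phi_{i+1}(x)}-\chi_{\phi_i(x)})\chi_{U'\setminus\overline U}$, and $U'\setminus\overline U$ lies in one of the annuli. In both cases \eqref{E:product} gives $\bm\le Cr^n$. Repeating rows makes the array square. So $S$ is a homotopy sequence, and $\bL^h(S)=\bL$.

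\smallskip
\emph{Step 3: $\bL^h(\Pi)\ge\bL$.} If $\bm(E,F)$ is small, then by the Poincar\'e inequality $\chi_E-\chi_F$ is close in $L^1$ to $0$, $1$ or $-1$. So either $d(E,F)$ is small, or one of the sets is near $\emptyset$ and the other is near $M$. Call a step of the second kind a \emph{flip}. In both cases, the volume fractions of $E$ and $F$ are close in $\R/\mathbb Z$.

A fine discrete sweepout therefore defines a loop in $\R/\mathbb Z$, whose degree is unchanged by fine homotopies. For large $i$, $\phi_i$ has no flips and so has degree one. Hence, for any $\{\phi_i'\}\in\Pi$, the map $\phi_i'$ has degree one for large $i$.

Cut $\phi_i'$ at its flips. The degree is the number of pieces running from near $\emptyset$ to near $M$, minus the number running the other way. So some piece runs from near $\emptyset$ to near $M$, in steps of length $o(1)$ for the metric $d$. Lemma \ref{L:path}(b) completes this piece to a sweepout, which shows that
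\[
\bL\le\max\{0,\ \max\A(\phi_i')\}+o(1).
\]
Since $\bL>0$, we conclude that $\bL^h(\{\phi_i'\})\ge\bL$.
\end{proof}

\end{document}
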